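\documentclass[letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\kk{\Bbbk}
\def\UU{\mathcal U}

\begin{document}

\title[Equivariant formality of symmetric products]{Equivariant formality of symmetric products:\\an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Franz has shown that equivariant formality over a field passes from a CW~complex
  with an action of a topological group to its symmetric products,
  and more generally to its \(\Gamma\)-products.
  We give a short proof of this theorem in its full generality.
  It works directly with singular chains and needs only linear algebra
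  and the Mayer--Vietoris sequence.
\end{abstract}

\maketitle

\section{Statement of the results}

Let \(X\) be a quasi-projective complex variety carrying an anti-holomorphic involution.
By Smith theory, the total mod~\(2\) Betti number of the real locus is at most that of~\(X\),
and \(X\) is an \emph{M-variety} if the two numbers agree.
Biswas--D'Mello~\cite{BiswasDMello} proved that the \(n\)-th symmetric product
of a smooth projective M-curve of genus~\(g\) is an M-variety for \(n\le3\) and for \(n\ge 2g-1\).
Franz~\cite{Franz} removed all restrictions on~\(n\) and on the M-variety
by means of a purely topological theorem.
The aim of this note is to give an elementary proof of that theorem.

We fix a field~\(\kk\) and write \(C(-)\), \(H(-)\) and \(H^{*}(-)\) for unnormalized singular chains,
singular homology and singular cohomology over~\(\kk\).
Given a topological group~\(G\) with universal bundle \(EG\to BG\) and a \(G\)-space~\(X\),
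the Borel construction \(X_{G}=(EG\times X)/G\) is a fibre bundle over~\(BG\) with fibre~\(X\).
One says that \(X\) is \emph{equivariantly formal} over~\(\kk\)
if the restriction \(H^{*}(X_{G})\to H^{*}(X)\) is surjective.
By duality, this means that \(H(X)\to H(X_{G})\) is injective.
For a variety with involution and \(\kk=\Z_{2}\),
this condition characterizes M-varieties \cite[Prop.~III.4.16]{tomDieck}.

A subgroup \(\Gamma\) of the symmetric group~\(S_{n}\) permutes the factors of~\(X^{n}\)
and commutes with the diagonal action of~\(G\).
The \emph{\(\Gamma\)-product} \(X^{\Gamma}=X^{n}/\Gamma\) is therefore again a \(G\)-space.
Symmetric products are the case \(\Gamma=S_{n}\).

\begin{theorem}[{Franz \cite[Thm.~1.1]{Franz}}]
  \label{thm:main}
  Suppose that a topological group~\(G\) acts continuously on a CW~complex~\(X\)
  and that the action is equivariantly formal over the field~\(\kk\).
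  Then \(X^{\Gamma}\) is equivariantly formal over~\(\kk\)
  for every \(n\ge0\) and every subgroup \(\Gamma\subset S_{n}\).
\end{theorem}

Franz proves a version for simplicial groups by applying Dold's theory
of functors of complexes~\cite{Dold} to a map \((X^{\Gamma})_{G}\to(X_{G})^{\Gamma}\).
He then returns to spaces by two comparisons.
One uses geometric realization. The other relates the simplicial and topological Borel constructions
through Moore's spectral sequence, and so rests on the twisted Eilenberg--Zilber theorem
and the bar construction.
For symmetric products of finite \(\Z_{2}\)-complexes, Orts~\cite{Orts} has since
treated the wider class of Galois-maximal spaces,
using a structure theorem from \(RO(\Z_{2})\)-graded cohomology.

We avoid all of these tools by dividing by~\(\Gamma\) only at the very end.
The space~\((X_{G})^{\Gamma}\) never appears, and \(EG\) is never replaced by another model.
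The theorem is a direct consequence of the following two facts,
the first of which is linear algebra.

\begin{proposition}
  \label{prop:retraction}
  Let \(X\) be a subspace of a space~\(Y\) such that \(H(X)\to H(Y)\) is injective.
  Then there is an \(S_{n}\)-equivariant chain map \(C(Y^{n})\to C(X^{n})\)
  that is the identity on~\(C(X^{n})\).
\end{proposition}

For a \(\Gamma\)-space~\(Z\), let \(h(Z)\) be the homology of the complex of coinvariants~\(C(Z)/\Gamma\),
which has the \(\Gamma\)-orbits of singular simplices as a basis.
The orbit map induces a natural map
\begin{equation*}
  \theta_{Z}\colon h(Z)\to H(Z/\Gamma).
\end{equation*}
We call \(Z\) \emph{good} if \(\theta_{Z}\) is an isomorphism.

\begin{proposition}
  \label{prop:good}
  If \(X\) is a CW~complex with a continuous \(G\)-action,
  then the \(\Gamma\)-spaces \(X^{n}\) and \((X^{n})_{G}\) are good.
\end{proposition}

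The point is that goodness can be checked locally over~\(BG\), where the group~\(G\) plays no role.
For the same reason our argument applies unchanged to the fibrewise \(\Gamma\)-product
of any fibre bundle whose fibre is a CW~complex.

Several ingredients are borrowed.
The diagonal map in the final step is Franz's, taken before the quotient by~\(\Gamma\).
Forming tensor powers one degree at a time is Dold's idea~\cite{Dold}.
Lemma~\ref{lem:faces} also follows from the Dold--Kan correspondence \cite[\S22]{May};
our direct proof adapts Moore's method of filling horns in a simplicial group \cite[\S17]{May}.
The functor~\(h\) is Bredon--Illman homology with constant coefficients~\cite{Illman},
and it is classical that \(\Gamma\)-CW~complexes are good.
None of these results is assumed below.
Our contribution is the shorter route that combines the ideas.

\section{Proofs}

The case \(n=0\) is trivial, so let \(n\ge1\).
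Besides the textbook constructions of singular homology, we use two facts about CW~complexes:
every compact subset lies in a finite subcomplex,
and every finite CW~complex is a retract of an open subset of some~\(\R^{m}\)
\cite[Prop.~A.1, Cor.~A.10]{Hatcher}.

We write \(d_{i}\) and~\(s_{i}\) for the face and degeneracy operators on singular chains,
with \(d_{0}=0\) in degree~\(0\), and \(\partial=\sum(-1)^{i}d_{i}\). They satisfy \(d_{j}s_{j}=1\) and
\begin{equation*}
  d_{i}d_{j}=d_{j-1}d_{i},\qquad
  d_{i}s_{j}=s_{j-1}d_{i},\qquad
  s_{i}s_{j-1}=s_{j}s_{i}
  \qquad\text{for \(i<j\).}
\end{equation*}
The images of the~\(s_{i}\) span the subcomplex \(D\subset C(X)\) of degenerate chains.
Note that
\begin{equation}
  \label{eq:degenerate}
  \text{if \(c\in D_{q}\) and \(d_{i}c=0\) for all~\(i\), then \(c=0\).}
\end{equation}
Indeed, if \(c=\sum_{j\ge i}s_{j}a_{j}\), then
\(c=(1-s_{i}d_{i})\,c=\sum_{j>i}s_{j}(a_{j}-s_{i}d_{i}a_{j})\).
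Repeating this step leads to the empty sum.

\begin{lemma}
  \label{lem:faces}
  If \(X\subset Y\) and \(H(X)\to H(Y)\) is injective, then there are linear retractions
  \(r\colon C_{q}(Y)\to C_{q}(X)\), \(q\ge0\), that commute with every face operator.
\end{lemma}

\begin{proof}
  Let \(B(-)\) denote boundaries. The hypothesis says that \(B(Y)\cap C(X)=B(X)\).
  Hence there is a graded linear retraction \(p\colon C(Y)\to C(X)\) sending \(B(Y)\) into~\(B(X)\).
  Choose a graded linear section \(t\colon B(X)\to C(X)\) of~\(\partial\).
  Then \(\rho=p+t(p\partial-\partial p)\) is a retraction, and it is a chain map
  because \(\partial\rho=p\partial=\rho\partial\).

  We correct \(\rho\) by degenerate chains, one face at a time.
  Put \(r=\rho\) in degree~\(0\). Let \(q>0\), and suppose that \(r\) has been constructed in lower degrees
  with \(r\equiv\rho\) modulo~\(D\).
  Define linear maps on~\(C_{q}(Y)\) by \(v_{0}=\rho\) and
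  \begin{equation*}
    e_{j}=rd_{j}-d_{j}v_{j}\quad(0\le j\le q),
    \qquad
    v_{j+1}=v_{j}+s_{j}e_{j}\quad(0\le j<q).
  \end{equation*}
  On~\(C_{q}(X)\), all \(e_{j}\) vanish and all \(v_{j}\) are the identity. We claim that
  \begin{equation}
    \label{eq:induction}
    d_{i}v_{j}=rd_{i}\quad\text{and}\quad d_{i}e_{j}=0\qquad\text{for \(i<j\le q\).}
  \end{equation}
  For a given~\(j\), the first identity implies the second, since
  \begin{equation*}
    d_{i}e_{j}=rd_{i}d_{j}-d_{j-1}d_{i}v_{j}=rd_{j-1}d_{i}-d_{j-1}rd_{i}=0.
  \end{equation*}
  Together they give the first identity for~\(j+1\), since
  \(d_{i}v_{j+1}=d_{i}v_{j}+s_{j-1}d_{i}e_{j}=rd_{i}\) for \(i<j\)
  and \(d_{j}v_{j+1}=d_{j}v_{j}+e_{j}=rd_{j}\). This proves \eqref{eq:induction} by induction.

  Only the last face remains. By \eqref{eq:induction} and because \(v_{q}\equiv\rho\) modulo~\(D\),
  \begin{equation*}
    (-1)^{q}e_{q}=r\partial-\partial v_{q}\equiv\rho\partial-\partial\rho=0\pmod{D}.
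  \end{equation*}
  The values of~\(e_{q}\) are thus degenerate, and all their faces vanish by~\eqref{eq:induction}.
  So \(e_{q}=0\) by~\eqref{eq:degenerate}, and we can take \(r=v_{q}\) in degree~\(q\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:retraction}]
  A singular \(q\)-simplex in~\(Y^{n}\) is an \(n\)-tuple of \(q\)-simplices in~\(Y\).
  Therefore \(C_{q}(Y^{n})=C_{q}(Y)^{\otimes n}\), where the \(i\)-th face operator is~\(d_{i}^{\otimes n}\)
  and \(S_{n}\) permutes the factors without signs. The same holds for~\(X\).
  With \(r\) as in Lemma~\ref{lem:faces}, the maps~\(r^{\otimes n}\) are equivariant retractions.
  They commute with all faces, hence with~\(\partial\).
\end{proof}

We turn to Proposition~\ref{prop:good}.

\begin{lemma}
  \label{lem:gluing}
  A \(\Gamma\)-space~\(Z\) is good in each of the following cases.
  \begin{enumerate}
  \item[(a)] There are \(\Gamma\)-maps \(Z\to Z'\to Z\), with \(Z'\) good,
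    whose composition is \(\Gamma\)-homotopic to the identity.
  \item[(b)] There is a directed family of good invariant subspaces
    such that each compact subset of~\(Z\) lies in one of them.
  \item[(c)] There is a cover~\(\UU\) of~\(Z\) by good invariant open sets
    that is closed under pairwise intersections.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The prism operator and barycentric subdivision are natural, so they commute with~\(\Gamma\).
  The usual proofs of homotopy invariance and of the theorem on small simplices
  \cite[Thm.~2.10, Prop.~2.21]{Hatcher} therefore descend to coinvariants.
  Thus \(h\) is invariant under \(\Gamma\)-homotopies,
  and it has a Mayer--Vietoris sequence for any two invariant open sets \(U\) and~\(V\).
  The map~\(\theta\) takes this sequence to the one for \(U/\Gamma\) and~\(V/\Gamma\).

  In case~(a), \(\theta_{Z}\) is a retract of the isomorphism~\(\theta_{Z'}\).

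  In case~(b), note that the orbit map is closed with finite fibres,
  so compact subsets of~\(Z/\Gamma\) have compact preimages.
  Both \(C(Z)/\Gamma\) and \(C(Z/\Gamma)\) are then direct limits over the given family,
  and \(\theta_{Z}\) is a direct limit of isomorphisms.

  In case~(c), any union of \(k\) members of~\(\UU\) is good.
  This follows by induction on~\(k\) from Mayer--Vietoris and the five lemma,
  because \((U_{1}\cup\dots\cup U_{k-1})\cap U_{k}\) is a union of \(k-1\) members.
  Now apply~(b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
  The open sets \(T\subset BG\) over which \(EG\) is trivial form a cover that is closed under intersections.
  Their preimages in~\((X^{n})_{G}\) are \(\Gamma\)-homeomorphic to~\(T\times X^{n}\).
  By Lemma~\ref{lem:gluing}\,(c) it suffices to show that \(T\times X^{n}\) is good
  for every space~\(T\) with trivial \(\Gamma\)-action. This includes \(X^{n}\) itself.
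  By~(b) we may assume that \(X\) is a finite complex,
  and by~(a) we may then replace it by an open set \(W\subset\R^{m}\).

  By a box we mean a product of bounded open intervals.
  Consider the invariant sets \(U\subset W^{n}\subset\R^{mn}\) that are finite disjoint unions of boxes.
  They are closed under intersections. They also cover~\(W^{n}\):
  since \(\Gamma\) permutes the coordinates, one can take small cubes of equal size
  centred at the points of an orbit.
  Each such~\(U\) deforms linearly and equivariantly onto the finite set~\(F\) of centres of its boxes.
  By (c) and~(a), we are left with the space~\(T\times F\).
  A singular simplex there is a simplex in~\(T\) together with a point of~\(F\).
  Hence \(C(T\times F)/\Gamma=C\bigl(T\times(F/\Gamma)\bigr)\), and \(T\times F\) is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Identify \(X\) with the fibre of \(Y=X_{G}\) through a base point \(e_{0}\in EG\), and put \(Z=(X^{n})_{G}\).
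  The inclusion \(X^{n}\subset Y^{n}\) is the composition of the \(\Gamma\)-maps
  \begin{equation*}
    X^{n}\xrightarrow{\;\iota\;}Z\xrightarrow{\;\delta\;}Y^{n},
  \end{equation*}
  where \(\iota\) is the inclusion of the fibre and
  \(\delta[e,x_{1},\dots,x_{n}]=\bigl([e,x_{1}],\dots,[e,x_{n}]\bigr)\).
  As \(X\) is equivariantly formal, Proposition~\ref{prop:retraction} provides
  an equivariant chain map that is left inverse to~\(C(\delta\iota)\).
  It descends to coinvariants, so \(h(\iota)\) is injective.

  Orbit maps are open, so \(Z/\Gamma\) and \((X^{\Gamma})_{G}\) both equal
  the quotient of \(EG\times X^{n}\) by~\(G\times\Gamma\). We obtain a commutative square
  \begin{equation*}
    \begin{tikzcd}
      h(X^{n}) \arrow{r}{h(\iota)} \arrow{d}[left]{\theta} & h(Z) \arrow{d}{\theta} \\
      H(X^{\Gamma}) \arrow{r} & H\bigl((X^{\Gamma})_{G}\bigr)
    \end{tikzcd}
  \end{equation*}
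  whose bottom arrow is induced by the inclusion of the fibre.
  The vertical arrows are isomorphisms by Proposition~\ref{prop:good}.
  Hence the bottom arrow is injective, that is, \(X^{\Gamma}\) is equivariantly formal over~\(\kk\).
\end{proof}

\end{document}
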